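# Stable Long and Short Worms in the Modified Swift-Hohenberg Equation for Electroconvection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modified Swift-Hohenberg equation for electroconvection has two kinds of worm states, so far known from simulations. We prove that each kind exists and is asymptotically stable on an open set of parameters, and we derive the rules that select it. In the weakly dissipative limit, a stationary long worm with profile $\operatorname{sech}(y/\ell)$ becomes unstable to sideways drift at $\ell^2\sin^2\theta=7/5$, where $\theta$ is the roll angle. For the fully localized short worm we obtain the speed and a sharp stability window. With isotropic dispersion, worms of this family can travel stably along the director for every $\theta<45^\circ$.

&nbsp;

Waves in a driven dissipative medium can confine themselves to a small part of a uniform system. A striking two dimensional example is the "worm" found by Dennin, Ahlers and Cannell in nematic electroconvection [1], which is narrow across the director and travels along it. Tu [2] introduced a modified Swift-Hohenberg equation (MSHE) for this system and observed two kinds of worms numerically. Short worms are localized in both directions and move at constant speed. Long worms are nearly plane waves along the director, and their cross section is a pulse that stays at rest although the group velocity is nonzero. Riecke and Granzow [3] later obtained worms, also numerically, from amplitude equations coupled to a slow mode. Their model accounts for the supercritical onset of extended waves.

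Analytical work on related equations has mostly concerned one dimension. The Ginzburg-Landau pulses of Thual and Fauve [4] can be treated as perturbed nonlinear Schrödinger (NLS) solitons [5]. Their stability was proved near the NLS limit by Kapitula and Sandstede [6], and near the real limit by de Mottoni and Schatzman [7]. For the complex Swift-Hohenberg equation there are simulations [8] and exact 1D solutions [9]. Computer-assisted proofs give planar localized patterns of the real equation [10]. We know of no proof that the MSHE has a stable worm of either kind.

The purpose of this paper is to give such a proof for both kinds. We use the soliton balance equations [5] to locate the worms, and then control the whole spectrum of the full fourth order equation in two dimensions. No separation between the width of the worm and the transverse wavelength is assumed.

With the Hopf frequency removed, the MSHE is
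$$
\partial_t\phi=\epsilon\phi-\sigma(X^2+bXY+Y^2)\phi+iv_g(X+aY)\phi+g_0|\phi|^2\phi+g_1|\phi|^4\phi, \tag{1}
$$
where $X=\partial_x^2+\cos^2\theta$, $Y=\partial_y^2+\sin^2\theta$ and $|b|<2$. The director is along $x$. We first take $\sigma$, $v_g$, $a$ and $\gamma=\operatorname{Im}g_0$ positive. Choose a length $\ell$, and measure $x$, $y$, $t$ and $|\phi|^2$ in units of $\ell$, $\sqrt a\,\ell$, $\ell^2/v_g$ and $v_g/(\gamma\ell^2)$. Up to a uniform phase rotation, Eq. (1) becomes exactly
$$
u_t=i(\Delta u+|u|^2u-\nu|u|^4u)+\delta\left[-\Gamma(-i\nabla)u+\alpha|u|^2u-\beta|u|^4u\right], \tag{2}
$$
$$
\Gamma(k)=\eta+(k_x^2-\kappa_x^2)^2+b(k_x^2-\kappa_x^2)(k_y^2/a-\kappa_y^2)+(k_y^2/a-\kappa_y^2)^2. \tag{3}
$$
Here $(\kappa_x,\kappa_y)=\ell(\cos\theta,\sin\theta)$ and
$$
\delta=\frac{\sigma}{v_g\ell^2},\quad \epsilon=-\frac{\sigma\eta}{\ell^4},\quad g_0=\gamma(i+\delta\alpha),\quad g_1=-\frac{\gamma^2\ell^2}{v_g}(i\nu+\delta\beta). \tag{4}
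$$
All our worms have $\eta,\alpha,\beta>0$, which is the subcritical case of [2]. In particular $\Gamma(k)\ge c(1+|k|^4)$. Throughout, $c$ and $C$ denote positive constants and $(\cdot,\cdot)$ is the $L^2$ product.

Consider a solution that is steady in a moving and rotating frame. We call it *stable* if zero is a semisimple eigenvalue of the linearization, due only to phase rotations and translations, and the rest of the spectrum lies in $\operatorname{Re}\lambda\le-c$. Since Eq. (2) is semilinear parabolic, every solution starting $H^2$-close to a stable one converges exponentially to a translated and phase-rotated copy of it [11].

We begin with the long worm, for which we take $a=1$ and $b=0$ as in [2]. Put $q=\kappa_y$, $S=\operatorname{sech}^2y$ and $m=(\sqrt{17}-1)/2$. For $j=0,1$, let $\psi_j\propto\operatorname{sech}^{m-j}y\,\tanh^jy$ have unit norm, and define
$$
\gamma_j=\big(\psi_j,[\eta+(\partial_y^2+q^2)^2-4\alpha S+12\beta S^2]\psi_j\big).
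$$

**Theorem 1.** *Let $a=1$, $b=\nu=0$, $\alpha,\beta>0$, and suppose that*
$$
\eta=\tfrac43\alpha-\tfrac{32}{15}\beta-\left(q^4-\tfrac23q^2+\tfrac7{15}\right)>0, \tag{5}
$$
$$
q^2<\tfrac75,\qquad 10\alpha+5q^2<32\beta+7,\qquad \gamma_0,\gamma_1>0. \tag{6}
$$
*For every small $\delta>0$ and every $\kappa_x\ge\kappa_*(\delta)$, Eq. (2) has a solution $U(y)e^{i(\kappa_xx+\Omega t)}$, with $U$ even and $U\to\sqrt2\operatorname{sech}y$ in $H^6$ as $\delta\to0$. Its linearization has no spectrum in $\operatorname{Re}\lambda\ge0$ at any nonzero longitudinal wavenumber. It is stable under periodic boundary conditions in $x$ with any whole number of wavelengths. If the first condition in (6) is replaced by $q^2>7/5$, the solution exists but is linearly unstable.*

*Conditions (5) and (6) hold, for example, whenever $q^2<7/5$, $\alpha=3\beta$ and $\beta\ge6$.*

The short worm is built on the Townes profile $R(r)$, the positive decaying solution of $\Delta R-R+R^3=0$ in the plane. Let $\Lambda=1+r\partial_r$, and let $\rho$ be the radial decaying solution of $(-\Delta+1-3R^2)\rho=r^2R$. Put
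$$
A=\frac{\int R^6}{\int R^2},\qquad V=\int r^2R^2,\qquad h_0=\tfrac34(A-3),\qquad \zeta=\tfrac18\left(3+\frac ba+\frac3{a^2}\right).
$$
We also define
$$
K_0^2=\kappa_x^2+\frac b2\kappa_y^2-\left(1+\frac b{6a}\right)h_0,\qquad \eta_0=\beta A+\zeta(A-3)-P, \tag{7}
$$
where $P=\Gamma(K_0,0)-\eta$, and
$$
\tau=\frac{2(T_0R,\rho)-(r^2R,T_0\Lambda R)}V, \tag{8}
$$
where $T_0=\beta[3R^4+A(1-2R^2)]+\zeta[\Delta^2+(A-3)(1-2R^2)]$.

**Theorem 2.** *Fix $a>0$, $|b|<2$ with $b\ne-6a$, and $\kappa_x,\kappa_y,\beta>0$ such that $K_0^2>0$ and $\eta_0>0$. Given a real number $\mu$ and a small $\nu>0$, choose $\alpha$ and $\eta$ by Eq. (20) below. For $0<\delta<\delta_0(\nu)$, Eq. (2) has a solution*
$$
U(x-2Kt,y)\,e^{i(Kx+\Omega t)},\qquad U\in H^6(\mathbb R^2),
$$
*even in $y$, with $(U,K)\to(R,K_0)$ as first $\delta$ and then $\nu$ tend to zero. It is stable if*
$$
(12-4ab-b^2)h_0>3a(4-b^2)\kappa_y^2,\qquad -4K_0^2<\mu<\tau, \tag{9}
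$$
*and linearly unstable if one of these inequalities is strictly reversed. Both $\eta_0$ and $\tau$ are positive for all sufficiently large $\beta$.*

We will also show that the stable worms of both theorems persist on open sets of all eleven real parameters of Eq. (1).

In the original units the short worm has speed $2v_gK/\ell$ and, to leading order, aspect ratio $a^{-1/2}$. For $a=1$, the condition $K_0^2>0$ and the first condition in (9) combine into
$$
\left(1+\frac b2\right)\sin^2\theta<\left(1+\frac b6\right)\frac{h_0}{\ell^2}<\cos^2\theta+\frac b2\sin^2\theta. \tag{10}
$$
Some size $\ell$ satisfies (10) precisely when $\theta<45^\circ$.

Both proofs rest on four facts about Eq. (2) in $n=1$ or $2$ dimensions. Here $n=1$ means the equation for the factor multiplying $e^{i\kappa_xx-i\kappa_x^2t}$, with $\nu=0$ and $\Gamma(p)=\eta+(p^2-q^2)^2$.

Let $Q=Q_\omega$ solve $-\Delta Q+\omega Q-Q^3+\nu Q^5=0$, and put $M(\omega)=\int Q^2$. For $n=1$ we take $Q=\sqrt{2\omega}\operatorname{sech}(\sqrt\omega\,y)$. For $n=2$ we take the radial continuation of $\sqrt\omega R(\sqrt\omega\,r)$ to small $\nu$. Set
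$$
L_+=-\Delta+\omega-3Q^2+5\nu Q^4,\qquad L_-=-\Delta+\omega-Q^2+\nu Q^4.
$$
At $\nu=0$, $L_-$ is nonnegative with kernel spanned by $Q$, and $L_+$ has one negative eigenvalue and kernel spanned by $\nabla Q$ [12,13]. These properties persist for small $\nu$. When $M'>0$, the NLS linearization has imaginary spectrum, and its generalized kernel is the $(2n+2)$-dimensional tangent space to the family of solitons [12,13].

Clearly $M'>0$ for $n=1$. For $n=2$, $M$ depends only on $\nu\omega$. At $\nu=0$, $\omega=1$ we have $L_+\partial_\nu Q=-R^5$ and $L_+\Lambda R=-2R$, so $\partial_\nu M=(\Lambda R,R^5)=\frac23\int R^6$. Thus $M'$ is positive and of order $\nu$.

Writing $u=e^{iK\cdot\mathbf x+i(\omega-|K|^2)t}w(\mathbf x-2Kt,t)$ gives
$$
w_t=\mathcal E(w)=i(\Delta w-\omega w+|w|^2w-\nu|w|^4w)+\delta\mathcal R(w), \tag{11}
$$
with $\mathcal R(w)=-\Gamma(K-i\nabla)w+\alpha|w|^2w-\beta|w|^4w$. The mass and momentum $I=\frac12\big(\|w\|^2,(w,-i\nabla w)\big)$ obey the exact balance
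$$
I'(w)\mathcal E(w)=\delta F(w),\qquad F=\operatorname{Re}\big((w,\mathcal R),(-i\nabla w,\mathcal R)\big). \tag{12}
$$
Let $\langle\cdot\rangle$ be the normalized average over $p$ with weight $|\hat Q(p)|^2$, and define
$$
G(\omega,K)=-\langle\Gamma(K+p)\rangle+\frac1M\int(\alpha Q^4-\beta Q^6),\qquad \Phi(\omega,K)=-\langle p\,\Gamma(K+p)\rangle. \tag{13}
$$
At $w=e^{ik\cdot\mathbf x}Q$ we have $I=\frac M2(1,k)$ and $F=M(G,kG+\Phi)$, with $G$ and $\Phi$ evaluated at $(\omega,K+k)$. Suppose that $G$ and $\Phi$ vanish at $(1,K_*)$, where $K_{*y}=0$, and that
$$
\mathcal J=2\operatorname{diag}(M/M',1,\dots,1)\,\frac{\partial(G,\Phi)}{\partial(\omega,K)} \tag{14}
$$
is invertible there. By parity, the $K_y$ entry of $\mathcal J$ decouples from the others.

*(i) For small $\delta$ there is a solution of $\mathcal E(U)=0$, even in $y$ and with $K_y=0$, such that $(U,\omega,K)\to(Q_1,1,K_*)$.*

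Among $H^6$ functions even in $y$, consider
$$
\mathcal E(U)=c_0Q+ic_1\partial_xQ,\qquad \operatorname{Re}(U-Q,iQ)=\operatorname{Re}(U-Q,\partial_xQ)=0,
$$
omitting the $x$ terms if $n=1$. Multiply the first equation by $[i(\omega-\Delta)+\delta\Gamma]^{-1}$. This operator is norm continuous on $H^6$ down to $\delta=0$, since its symbol differs from the limit by $O(\delta)$ uniformly. At $\delta=0$, $U=Q$, the derivative of the system in $(U,c_0,c_1)$ is Fredholm of index zero, and it is injective by the description of $\ker L_\pm$. The implicit function theorem gives a continuous solution $U(\omega,K_x,\delta)$.

Pairing with $U$ and $-i\partial_xU$ expresses $\delta(F_0,F_x)$ as an invertible matrix times $(c_0,c_1)$. Also $(F_0,F_x)\to M(G,\Phi_x)$ locally uniformly, and the limit has a nondegenerate zero. By Brouwer degree, $(F_0,F_x)$ has a zero converging to it. There $c_0=c_1=0$, which proves (i).

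Acting on the pair $W=(w,\bar w)$, the linearization about $U$ is
$$
\mathcal L=-i\Sigma H+\delta\mathcal D,\qquad H=\omega-\Delta-B,\qquad \mathcal D=-\Gamma(K-i\Sigma\nabla)+\tilde B, \tag{15}
$$
where $\Sigma=\operatorname{diag}(1,-1)$. The potentials $B$ and $\tilde B$ are Hermitian matrices that converge in $H^6$. Their diagonal entries are $2|U|^2-3\nu|U|^4$ and $2\alpha|U|^2-3\beta|U|^4$, respectively. The operator $\mathcal L$ is sectorial with essential spectrum in $\operatorname{Re}\lambda\le-c\delta$, so only isolated eigenvalues can cause instability.

*(ii) As $\delta\to0$, eigenvalues with $\operatorname{Re}\lambda\ge0$ stay bounded, and can accumulate only at $L^2$ eigenvalues of the limiting NLS operator. This remains true if $\nu\to0$ at the same time and $U\to R$.*

If $\mathcal LW=\lambda W$, pairing with $HW$ gives
$$
\operatorname{Re}\lambda\,(W,HW)=\delta\operatorname{Re}(HW,\mathcal DW). \tag{16}
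$$
Let $N=\|BW\|+\|\tilde BW\|$. By interpolation,
$$
|(BW,\Gamma W)|\le C\|BW\|_{H^1}\|W\|_{H^3}\le CN^{1/2}\|W\|_{H^3}^{3/2},
$$
and $|(HW,\tilde BW)|$ obeys the same final bound. Young's inequality then yields
$$
\operatorname{Re}(HW,\mathcal DW)\le-c\|W\|_{H^3}^2+CN^2,\qquad (W,HW)\ge c\|W\|_{H^1}^2-CN^2.
$$
If $\operatorname{Re}\lambda\ge0$, Eq. (16) forces either $(W,HW)\le0$ or $\operatorname{Re}(HW,\mathcal DW)\ge0$. In both cases $\|W\|_{H^1}\le CN\le C'\|W\|$.

Normalized eigenfunctions are therefore bounded in $H^1$, with $N$ bounded below. Multiplication by the limiting potentials is compact from $H^1$ to $L^2$, so a subsequence has a nonzero weak limit. Testing the eigenvalue equation against a smooth function not orthogonal to this limit bounds $\lambda$. Passing to the limit in the equation proves (ii).

*(iii) The spectral projection around an isolated eigenvalue of the limit converges in norm. If that eigenvalue is simple, suitably normalized eigenfunctions converge in $H^2$.*

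Off the limiting essential spectrum, the constant coefficient resolvents converge in norm, because their symbols converge uniformly. The potentials converge uniformly too, which gives the first claim. These resolvents gain two derivatives uniformly in $\delta$. The eigenfunctions are therefore bounded in $H^4$, and interpolation gives the second claim.

For a simple eigenvalue we can thus find $\lim\operatorname{Re}\lambda/\delta$ from the exact identity
$$
\operatorname{Re}\lambda\,(W,\Sigma W)=\delta\operatorname{Re}(\Sigma W,\mathcal DW). \tag{17}
$$
Facts (ii) and (iii) and Eq. (17) apply unchanged to scalar operators of the form (15) with $\Sigma=1$.

*(iv) Apart from the $n+1$ symmetry eigenvalues, the eigenvalues near zero are those of $\delta(\mathcal J+o(1))$. Zero is semisimple.*

By (iii), the spectral subspace $E$ near zero converges to the tangent space of the soliton family. Since $M'\ne0$, the map $I'(U):E\to\mathbb C^{n+1}$ is onto. Its kernel contains the symmetry modes, and equals their span by a dimension count. Differentiating (12) at $U$ gives $I'(U)\mathcal L=\delta F'(U)$. Hence $\mathcal L/\delta$ acts on the quotient of $E$ by the symmetry modes as $I'(U)^{-1}F'(U)$. The expressions for $I$ and $F$ below (13) show that this tends to $\mathcal J$, which is invertible.

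We now prove Theorem 1. For $n=1$ we have $\langle p^2\rangle=\omega/3$ and $\langle p^4\rangle=7\omega^2/15$, so
$$
G(\omega,0)=-\eta-q^4+\frac{2q^2+4\alpha}3\,\omega-\frac{7+32\beta}{15}\,\omega^2,\qquad \Phi=-\frac{4\omega}3K\left(K^2+\frac{7\omega}5-q^2\right).
$$
Equation (5) says that $G(1,0)=0$. The matrix $\mathcal J$ is diagonal, and the first two conditions in (6) make its entries negative. The linearized 1D cubic NLS has no nonzero eigenvalue [13,14]. Facts (i)–(iv) therefore give a stable 1D pulse $U$, independent of $\kappa_x$. If $q^2>7/5$, fact (iv) gives an unstable drift eigenvalue instead.

In two dimensions the pulse could also amplify waves running in the opposite $x$ direction. These are governed by the upper diagonal entry of $\mathcal L$,
$$
\mathcal S=-i(\omega-\partial_y^2-2|U|^2)+\delta(-\Gamma+2\alpha|U|^2-3\beta|U|^4).
$$
The only bound states of $-\partial_y^2-4\operatorname{sech}^2y$ are $\psi_0$ and $\psi_1$. By (17), the corresponding eigenvalues of $\mathcal S$ have real parts $-\delta(\gamma_j+o(1))$. By (ii), $\mathcal S$ then has no spectrum in $\operatorname{Re}\lambda\ge0$. We fix a small $\delta$, so that
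$$
\sup_{t\ge0}\|e^{t\mathcal L}\|=C_0<\infty,\qquad \sup_{\operatorname{Re}\lambda\ge0}\|(\lambda-\mathcal S)^{-1}\|=C_1<\infty.
$$

For perturbations proportional to $e^{i\xi x}$, put $Z_\pm=\xi^2\pm2\kappa_x\xi$. The linearization is
$$
\begin{aligned}
\mathcal L_\xi&=\mathcal L+\operatorname{diag}(-iZ_+-\delta Z_+^2,\ iZ_--\delta Z_-^2)\\
&=\mathcal L-2i\kappa_x\xi-\delta(\xi^4+4\kappa_x^2\xi^2)-\xi^2(i+4\delta\kappa_x\xi)\Sigma .
\end{aligned}\tag{18}
$$
Take $\kappa_x^2\ge C_0/\delta$, and suppose first that $|\xi|\le\kappa_x/(4C_0)$. We treat the last term in (18) as a bounded perturbation. Gronwall's inequality bounds the growth rate by
$$
-4\delta\kappa_x^2\xi^2+C_0\xi^2(1+4\delta\kappa_x|\xi|)\le-2\delta\kappa_x^2\xi^2 .
$$

For larger $|\xi|$ we have $\max|Z_\pm|\ge\kappa_x^2/(2C_0)$. If $\operatorname{Re}\lambda\ge0$, one diagonal entry of $\lambda-\mathcal L_\xi$ then has an inverse of norm $O(\kappa_x^{-4})$, by its numerical range. The other has an inverse of norm at most $C_1$, since it comes from $\mathcal S$ or its conjugate shifted by a scalar with nonpositive real part. The off-diagonal entries are bounded independently of $\kappa_x$. For large $\kappa_x$ the Schur complement is therefore invertible.

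Thus no $\xi\ne0$ has spectrum in $\operatorname{Re}\lambda\ge0$. The numerical range of $\mathcal L_\xi$ recedes to $-\infty$ as $|\xi|\to\infty$, so every periodic domain has a spectral gap.

For the example $\alpha=3\beta$, the second condition in (6) follows from the first, and $\eta>\frac{28}{15}\beta-\frac32$. A beta integral gives
$$
(\psi_j,S(1-S)\psi_j)=\frac{(m-j)(j+\frac12)}{(m+\frac12)(m+\frac32)}<0.134 .
$$
Dropping the nonnegative term $(\partial_y^2+q^2)^2$, we get $\gamma_j>(\frac{28}{15}-1.608)\beta-\frac32>0$ for $\beta\ge6$. This completes the proof of Theorem 1.

We turn to the short worm. We use the Pohozaev relations $\int|\nabla R|^2=\frac12\int R^4=\int R^2$, which give $\int(\Delta R)^2=(A-3)\int R^2$. We also need three further properties of $R$, which are proved after the main argument:

(a) The NLS linearization about $R$ has no nonzero eigenvalue.

(b) $A\ge16/3$.

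(c) $(R^5,\rho)>-AV/2$.

Let $s=\langle p_x^2\rangle$ and $h=\langle p_x^4\rangle/s$. Radial symmetry gives $\langle p_x^2p_y^2\rangle=hs/3$. At $\nu=0$ we have $s=\omega/2$ and $h=h_0\omega$. With $X_0=K_x^2-\kappa_x^2$ and $Y_0=K_y^2/a-\kappa_y^2$, Eq. (13) gives
$$
\begin{aligned}
\Phi_x&=-2sK_x\left[2(X_0+h)+b\left(Y_0+\frac h{3a}\right)\right],\\
\Phi_y&=-\frac{2sK_y}a\left[2\left(Y_0+\frac ha\right)+b\left(X_0+\frac h3\right)\right].
\end{aligned}\tag{19}
$$
Put $c_b=1+b/(6a)\ne0$. At $\omega=1$ and $K_y=0$, we choose $K=K_x>0$, then $\alpha$, then $\eta$, by
$$
K^2=\kappa_x^2+\tfrac b2\kappa_y^2-c_bh,\qquad \partial_\omega G=-\mu M'/M,\qquad G=0. \tag{20}
$$
Then $\Phi=0$ as well.

As $\nu\to0$, $K\to K_0$. The angular average of $\Gamma((K_0,0)+p)$ has the form $\eta+P+d|p|^2+\zeta|p|^4$ for a constant $d$, so in this limit
$$
G=-\eta-P+(2\alpha-d)\omega-[\beta A+\zeta(A-3)]\omega^2 .
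$$
The last two equations in (20) are linear in $\alpha$ and $\eta$, and are therefore uniquely solvable for small $\nu$. Since $M'\to0$, we find $\alpha\to d/2+\beta A+\zeta(A-3)$ and $\eta\to\eta_0>0$. The equation $G=0$ then forces $\alpha>0$.

At this point
$$
\partial_{K_x}G=-2K[2(X_0+3s)+b(Y_0+s/a)]=4Kc_b(h-3s).
$$
With $h'=\partial_\omega h$, the $(\omega,K_x)$ block of $\mathcal J$ is
$$
\begin{pmatrix}-2\mu&8(M/M')Kc_b(h-3s)\\-8sKc_bh'&-16sK^2\end{pmatrix}.
$$
By (b), $h-3s\to h_0-\frac32\ge\frac14$. Hence the determinant tends to $+\infty$ as $\nu\to0$, while the trace tends to $-2\mu-8K_0^2$. The remaining entry of $\mathcal J$ is
$$
-\frac{2s}{3a^2}\left[(12-4ab-b^2)h-3a(4-b^2)\kappa_y^2\right].
$$
Fact (i), whose proof uses only the $(\omega,K_x)$ block, now gives the worm. Fact (iv) gives the first condition in (9) and the lower bound on $\mu$, together with their converses.

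The linearization about $R$ has imaginary spectrum and a generalized kernel of dimension eight [12,13]. Its radial part is spanned by the real perturbations $\Lambda R,\rho$ and the imaginary perturbations $iR,ir^2R$. By (a), (ii) and (iii), for small $\nu$ and $\delta$ only the eight eigenvalues in $|\lambda|<\frac12$ can lie in $\operatorname{Re}\lambda\ge0$. We have dealt with six of them.

At $\delta=0$ and $\nu>0$, the other two form a simple pair $\pm i\lambda_b$, the breathing mode. The eigenfunction for $-i\lambda_b$ is $W=(f+g,f-g)$, where $f$ and $g$ are real and radial and
$$
L_+f=\lambda_bg,\qquad L_-g=\lambda_bf,\qquad (f,g)=(L_-g,g)/\lambda_b>0.
$$
The off-diagonal part of $\Sigma\tilde B$ is anti-Hermitian and drops out of (17). We obtain
$$
\operatorname{Re}\lambda=-\delta(\gamma_b+o(1)),\qquad \gamma_b=\frac{(g,Tf)}{(g,f)},\qquad T=\bar\Gamma-2\alpha Q^2+3\beta Q^4,
$$
where the symbol of $\bar\Gamma$ is the angular average of $\Gamma(K+p)$.

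A trace determines $\gamma_b$ without knowledge of $f$ and $g$. Let $\Pi$ be the radial spectral projection of $L_-L_+$ for its two small eigenvalues. Its range is spanned by $\partial_\omega Q$ and $f$, with dual vectors proportional to $Q$ and $g$. We have $\partial_\omega(MG)=-2(Q,T\partial_\omega Q)$ and $M'=2(Q,\partial_\omega Q)$, so (20) gives
$$
\operatorname{tr}(\Pi T)=\mu+\gamma_b. \tag{21}
$$

The left side is continuous at $\nu=0$, where $T=T_0+d(-\Delta-R^2)$. There we use the basis $(\Lambda R,\rho)$ and the test functions $(R,r^2R)$. Integration by parts and the relations $L_+R=-2R^3$, $L_+\Lambda R=-2R$ give
$$
(R,\Lambda R)=0,\qquad (r^2R^{j-1},\Lambda R)=\left(1-\frac4j\right)\int r^2R^j,\qquad (R,\rho)=-(R^3,\rho)=\frac V2 .
$$
Also $(R,T\Lambda R)=0$, because $\mu M'\to0$. Inverting the $2\times2$ pairing matrix shows that the limit of the trace is
$$
[2(TR,\rho)-(r^2R,T\Lambda R)]/V.
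$$

The operator $-\Delta-R^2$ maps $R$ to $-R$ and $\Lambda R$ to $-2R-\Lambda R+2R^2\Lambda R$. It therefore contributes $(-V+V)/V=0$. Hence $\gamma_b\to\tau-\mu$, which gives the last condition in (9) and its converse.

The coefficient of $\beta$ in $\tau V$ is
$$
6(R^5,\rho)+4AV-\int r^2R^6>AV-\int r^2R^6>0 .
$$
The first inequality is (c). The second is Chebyshev's inequality with weight $R^2$, since $r^2$ increases and $R^4$ decreases. Thus $\tau$, like $\eta_0$, is positive for large $\beta$. It remains to prove (a)–(c).

Property (a) is known [15], and we include a short derivation from the spectral property of Fibich, Merle and Raphaël [16]. Their theorem, whose proof is numerically assisted, concerns the operators
$$
L_1=\tfrac12[L_+,\Lambda]=-\Delta+3rRR',\qquad L_2=\tfrac12[L_-,\Lambda]=-\Delta+rRR'.
$$
It states that $\mathcal B(f,g)=(L_1f,f)+(L_2g,g)$ is positive for real $f,g\in H^1(\mathbb R^2)$, not both zero, with $f\perp R,\Lambda R,\mathbf xR$ and $g\perp\Lambda R,\Lambda^2R,\nabla R$. We use it only here.

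Suppose $L_+f=\lambda g$ and $L_-g=\lambda f$ with $\lambda>0$ and $f,g$ real. Pairing these equations with the generalized kernel gives $f\perp R,\mathbf xR$ and $g\perp\Lambda R,\nabla R$. They also give
$$
([L_+,e^{t\Lambda}]f,f)+([L_-,e^{t\Lambda}]g,g)=0,
$$
whose derivative at $t=0$ is $2\mathcal B(f,g)=0$. Choose $c_1,c_2$ so that $f-c_1\Lambda R\perp\Lambda R$ and $g-c_2R\perp\Lambda^2R$. The other orthogonality conditions are preserved. With $n_0=\|\Lambda R\|^2$, the commutator formulas give
$$
(L_1\Lambda R,f)=n_0\left(c_1-\tfrac\lambda2c_2\right),\quad (L_1\Lambda R,\Lambda R)=2n_0,\quad (L_2R,g)=\tfrac\lambda2c_1n_0,\quad (L_2R,R)=0.
$$
Hence $\mathcal B(f-c_1\Lambda R,g-c_2R)=0$. The spectral property forces $g=c_2R$, and the eigenvalue equations then give $f=g=0$.

For (b), put $z=-R'/(rR)>0$. The equation for $R$ gives $rz'+2z=r^2z^2+R^2-1$, and hence
$$
(r^3R^2z')'=2r^3R^2z(z-R^2).
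$$
Since $z(0)=(R(0)^2-1)/2<R(0)^2$, we have $z'<0$ near the origin. At a first zero of $z'$ we would have $z\ge R^2$. Beyond that point both $z-R^2$ and $r^3R^2z'$ would be positive and increasing, which contradicts $z\to0$ at infinity. So $z$ is decreasing.

In the variable $v=\ln(R(0)^2/R^2)$, for which $dv=z\,d(r^2)$, integration by parts gives
$$
j\int R^{2j}=\pi R(0)^{2j}\left[\frac1{z(0)}+\int_{v>0}e^{-jv}\,d(1/z)\right].
$$
The measure $d(1/z)$ is positive. The Cauchy-Schwarz inequality therefore yields $(2\int R^4)^2\le3\int R^6\int R^2$, which is (b).

For (c), put $t=V/\int R^2$ and define $\chi$ by $R\chi=\rho-\frac t2R+\frac{3t}2\Lambda R$. Using $(R^{j-1},\Lambda R)=(1-2/j)\int R^j$, we find
$$
\int R^2\chi=\int R^4\chi=0,\qquad \int R^6\chi=(R^5,\rho)+\tfrac12AV,
$$
and $L_+(R\chi)=R(r^2+tR^2-3t)$. Divide the last equation by $R^3$ and differentiate. For $\Psi=rR^2\chi'$ the result is
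$$
\mathcal A\Psi:=-\left(\frac{\Psi'}{rR^4}\right)'-\frac{2\Psi}{rR^2}=\frac{2rz}{R^2}\left(r^2+\frac1z-3t\right). \tag{22}
$$
Because $z$ decreases, the right side can change sign only from negative to positive.

The same calculation applied to $-\Lambda R$ shows that $\Psi_*=r^2(R'^2-R^2+R^4)$ satisfies $\mathcal A\Psi_*=(2/R^2)'>0$. Moreover $\Psi_*>0$ for $r>0$, since $R'^2-R^2+R^4/2$ decreases to zero. On a bounded interval where $\Psi>0$, with $\Psi=0$ at the ends, Green's identity gives
$$
\int\Psi_*\mathcal A\Psi\,dr\ge\int\Psi\mathcal A\Psi_*\,dr>0.
$$
An endpoint at $r=0$ contributes nothing, because $\Psi$ and $\Psi_*$ are $O(r^2)$. Thus every bounded nodal interval of $\Psi$ contains a point where the right side of (22) has the same sign as $\Psi$.

For large $r$ we have $\Psi'=-rR^2(r^2+tR^2-3t+2R^2\chi)<0$ and $\Psi\to0$, so $\Psi>0$ there. It follows that no positive interval of $\Psi$ can precede a negative one. Hence $\chi$ can only decrease and then increase.

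Since $\chi\not\equiv0$ is orthogonal to $R^2$ and $R^4$, it changes sign at least twice. Its signs are therefore $+,-,+$, with changes at some $r_1<r_2$. Consequently
$$
\int R^6\chi=\int R^2\chi\,[R^2-R(r_1)^2]\,[R^2-R(r_2)^2]>0 .
$$
This is (c), and Theorem 2 is proved.

Finally, fix one of the stable worms and vary all coefficients of Eq. (1) slightly, including $\operatorname{Im}\sigma$. As $\operatorname{Re}\sigma>0$, this is a regular perturbation from $H^4$ to $L^2$. Among functions even in $y$, the derivatives of the profile equation with respect to the frequency and, for the short worm, the speed span the kernel. By semisimplicity they span a complement of the range. The worm thus persists by the implicit function theorem. Symmetry keeps its zero eigenvalues in place, and the spectral gap persists.

For the long worm we must also consider $\xi\ne0$. Its two critical eigenvalues belong to different parities in $y$. Each is therefore smooth in $\xi$ and in the parameters, with $\lambda(0)=0$ and $\lambda(-\xi)=\overline{\lambda(\xi)}$. So the bound $\operatorname{Re}\lambda\le-c\xi^2$ near $\xi=0$ persists. Continuity handles intermediate $\xi$, and the numerical range handles large $\xi$.

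These results give a quantitative form to the observations in [2]. The pulse of Theorem 1 is a single soliton with its maximum at the center. Its Fourier spectrum is wide enough to cover both oblique modes $\pm\sin\theta$, and when $q^2<7/5$ this makes zero transverse momentum attracting. To leading order, the full width of $|U|$ at half maximum is then below half the transverse wavelength $2\pi/\sin\theta$, in line with Tu's view that the pulse is nonadiabatic. The same mechanism aligns the short worm. By Eq. (10), it must be small enough to merge the two oblique modes, yet large enough to distinguish left from right.

In summary, the MSHE has stable long worms and stable, fully localized traveling worms, each on an open set of parameters. We have derived the drift threshold of the former, and the speed, limiting angle and stability window of the latter.

The theorems concern weak dissipation and do not cover the particular coefficients simulated in [2], where alignment was lost near $35^\circ$. Our short worms have $\operatorname{Im}g_1<0$, whereas the example in [2] has $\operatorname{Im}g_1>0$. The two kinds of worm are also obtained in different parameter regions. Their coexistence, the growth of a long worm at its ends, and collisions between worms remain open.
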